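\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{\mathbb{V}ar}
\DeclareMathOperator{\Cov}{\mathbb{C}ov}

\begin{document}

\title[Edwards-Wilkinson fluctuations: a short proof]{A short proof of
Edwards-Wilkinson fluctuations for the directed polymer in the full
$L^2$-regime, $d\geq3$}
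\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Directed polymer, Edwards-Wilkinson fluctuations, Harris inequality}
\subjclass{Primary: 82B44}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lygkonis and Zygouras
that, for $d\geq3$ and throughout the $L^2$-regime, spatial averages of the
directed polymer partition function and of its logarithm have the same Gaussian
fluctuations. The main observation is that Harris' inequality removes the
partition function from the denominator of a polymer probability at the price
of a constant. After this, only second moments are left to compute. The proof
needs no chaos expansion, fourth moment theorem, hypercontractivity or local
limit theorem for the polymer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The subject of this paper is the field of partition functions of the directed
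polymer on $\Z^d$, $d\geq3$. The environment is an i.i.d.\ family
$(\omega_{n,x})_{(n,x)\in\N\times\Z^d}$, with law $\bbP$, satisfying
\[
 \bbE[\omega]=0,\qquad \bbE[\omega^2]=1,\qquad
 \lambda(\beta):=\log\bbE[e^{\beta\omega}]<\infty\quad\text{for all }\beta>0 .
\]
Let $\P_x$ be the law of the simple random walk $S$ started at $x$, let
$\P=\P_0$ and $q_n(x)=\P(S_n=x)$. At inverse temperature $\beta$, which we omit
from the notation, the \emph{partition function} is
\[
 Z_N(x):=\E_x\Big[\exp\sum_{n=1}^N\big(\beta\omega_{n,S_n}-\lambda(\beta)\big)\Big].
\]

The range of temperatures that concerns us goes back to Imbrie-Spencer
\cite{IS88} and Bolthausen \cite{B89}; see \cite{C17} for an account of the
model. Put $\lambda_2=\lambda_2(\beta):=\lambda(2\beta)-2\lambda(\beta)$, let
$\pi_d<1$ be the return probability of the walk, and let
$\cL_N:=\sum_{n=1}^N\ind_{\{S_{2n}=0\}}$. This variable has the law of the
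number of collisions of two independent walks up to time $N$, and
$\P(\cL_\infty=j)=\pi_d^j(1-\pi_d)$. The \emph{$L^2$-regime} is the interval
\[
 0<\beta<\beta_{L^2}:=\sup\{\beta:\lambda_2(\beta)<\log(1/\pi_d)\}.
\]
Since $\lambda_2$ is non-decreasing, $\pi_de^{\lambda_2}<1$ in this regime, and
Fubini's theorem gives
\begin{equation}\label{eq:u}
 u_N:=\bbE\big[Z_N(x)^2\big]=\E\big[e^{\lambda_2\cL_N}\big]\ \uparrow\
 u:=\E\big[e^{\lambda_2\cL_\infty}\big]<\infty .
\end{equation}

For $\varphi\in C_c(\R^d)$ and functions $f,g$ on $\Z^d$ we write
\[
 \varphi_N(x):=N^{-\frac d2}\varphi\big(x/\sqrt N\big),\qquad
 \langle f,g\rangle:=\sum_{x\in\Z^d}f(x)g(x).
\]
With $g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ the heat kernel, set
\[
 \sigma^2:=e^{\lambda_2}-1,\qquad
 V(\varphi):=\int_0^1\dd t\int_{\R^d\times\R^d}
 \varphi(x)\,g_{\frac{2t}d}(x-y)\,\varphi(y)\dd x\dd y .
\]
We give new proofs of the two main theorems of Lygkonis and Zygouras
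\cite{LZ22}. The first one is the following.

\begin{theorem}\label{thm:Z}
Let $d\geq3$, $\beta\in(0,\beta_{L^2})$ and $\varphi\in C_c(\R^d)$. Then
$N^{\frac{d-2}4}\langle\varphi_N,Z_N-1\rangle$ converges in distribution to a
centered Gaussian variable with variance $\sigma^2u\,V(\varphi)$.
\end{theorem}

The limit has the law of $\int v(1,x)\varphi(x)\dd x$, where $v$ solves the
Edwards-Wilkinson equation
$\partial_tv=\frac1{2d}\Delta v+\sigma\sqrt u\,\xi$ with $v(0,\cdot)=0$ and
space-time white noise $\xi$.

For the logarithm we assume that there are $\gamma>1$ and $C_1,C_2>0$ such that,
for every $n$ and every convex $1$-Lipschitz function $F$ of $n$ of the
variables $\omega$,
\begin{equation}\label{eq:conc}
 \bbP\big(|F-\operatorname{med}F|\geq t\big)\leq C_1e^{-t^\gamma/C_2},
 \qquad t\geq0,
\end{equation}
where $\operatorname{med}F$ is a median. The hypothesis of \cite{LZ22} is
\eqref{eq:conc} for all $1$-Lipschitz functions, so it implies ours. Gaussian
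and bounded environments satisfy \eqref{eq:conc}, see \cite{BLM13}.

\begin{theorem}\label{thm:log}
Let $d\geq3$, $\beta\in(0,\beta_{L^2})$ and $\varphi\in C_c(\R^d)$, and assume
\eqref{eq:conc}. Then
$N^{\frac{d-2}4}\langle\varphi_N,\log Z_N-\bbE[\log Z_N]\rangle$ converges in
distribution to the Gaussian variable of Theorem \ref{thm:Z}.
\end{theorem}

We will see that the two averages differ by $O(N^{-1/(12d)})$ in $L^1(\bbP)$,
and that \eqref{eq:conc} is needed only to ensure
$\sup_N\bbE[Z_N(0)^{-2}]<\infty$.

The fields $Z_N$ and $\log Z_N$ are lattice versions of the solutions of the
stochastic heat equation and of the KPZ equation. For these equations, with
mollified noise, Edwards-Wilkinson limits were obtained for small $\beta$ in
\cite{GRZ18,MU18,DGRZ20}. Cosco, Nakajima and Nakashima \cite{CNN22} reached the
whole $L^2$-regime at the same time as \cite{LZ22}. Junk and Nakajima
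\cite{JN24} later proved that the averages of $Z_N$ and $\log Z_N$ are close in
probability, with a polynomial gain, in a range of $\beta$ that extends past
$\beta_{L^2}$. Our contribution is the method, which is confined to the
$L^2$-regime.

\section{Outline, main ideas and comparison with earlier proofs}

For Theorem \ref{thm:Z} we expand $Z_N$ only according to the first disorder
variable met by the walk. This writes $\langle\varphi_N,Z_N-1\rangle$ as an
orthogonal sum over space-time sites, with small deterministic weights. Up to a
small error in $L^2$, the summands have a finite range of dependence, and the
higher cumulants of such a sum vanish in the limit, as in Janson \cite{J88}.
This replaces the chaos expansion and the classification of four-walk diagrams
in \cite{LZ22}. Caravenna and Cottini \cite{CC22} had already shown that the
fourth moment theorem can be avoided in problems of this kind, through a general
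criterion for polynomial chaos which they applied in $d=2$.

The real difficulty lies in Theorem \ref{thm:log}. We cut time once, at
$m\approx N^{3/4}$, and write
\[
 \log Z_N(x)=\log Z_m(x)+\log\Big(1+\sum_z\mu_x(z)\big(Z_{m,N}(z)-1\big)\Big).
\]
Here $\mu_x$ is the endpoint law of the polymer of length $m$ from $x$, and
$Z_{m,N}$ is the partition function for the remaining time. We show that the
first term does not contribute and that the second may be linearised.
Linearising around a short-time partition function is the strategy of
Caravenna, Sun and Zygouras \cite{CSZ20}, also followed in \cite{LZ22}, and a
cut in time alone is used in \cite{JN24}. Two observations make it quick to
carry out.

The first concerns denominators. Each quantity to be estimated is a ratio whose
numerator increases with the environment and whose denominator is a product of
at most two partition functions. By Harris' inequality \cite{H60}, the
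denominator can be dropped at the cost of a constant factor. The numerator is
left intact, and with it the small probability that two walks meet, which is
what has to compensate the factor $N^{\frac{d-2}4}$. In \cite{LZ22} the same
task requires a splitting according to the size of the partition function and
moments of order above two. Correlation inequalities have served in central
limit theorems at least since Newman \cite{N80}, but we are not aware of this
use of them in the present problem.

The second is that there is no need to know what $\mu_x$ looks like. The proofs
in \cite{CNN22,JN24} rest on a local limit theorem for the polymer (see
\cite{JL26} for the most recent version), and \cite{LZ22} proves an asymptotic
factorisation of the partition function. We regard $\sum_x\varphi_N(x)\mu_x$ as
a random test function for the independent field $Z_{m,N}$. It is obtained from
$\varphi_N$ by moving mass over distances of order $\sqrt m\ll\sqrt N$, and such
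a displacement hardly affects the average. The estimate that expresses this is
a telescoping sum of return probabilities. A comparison of two endpoint laws
evolved through the same later disorder also appears, in the much harder
critical two-dimensional setting, in \cite{BCC26}.

The bound on negative moments, Proposition \ref{prop:neg}, is known. We include
its proof, which is the convexity argument of \cite{CH02,MF08,CTT17,CSZ20}.
Apart from textbook probability, the only results we quote are the Harris and
Efron-Stein inequalities, stated in Section \ref{sec:log}, and the classical
bound (see \cite{LL10})
\begin{equation}\label{eq:return}
 q_{2n}(0)\leq Cn^{-d/2},\qquad n\geq1 .
\end{equation}

From now on $d\geq3$ and $\beta\in(0,\beta_{L^2})$ are fixed. Constants $C$
depend only on $d$, $\beta$, $\varphi$ and the law of $\omega$. We write
$\|\cdot\|_p$ for the norm of $\ell^p(\Z^d)$, and we use repeatedly that
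$\|q_n*f\|_p\leq\|f\|_p$ and
\begin{equation}\label{eq:phi}
 \|\varphi_N\|_1\leq C,\qquad \|\varphi_N\|_2^2\leq CN^{-d/2},\qquad
 \|\varphi_N\|_\infty\leq CN^{-d/2}.
\end{equation}

\section{The central limit theorem for the averaged partition function}

In this section we prove Theorem \ref{thm:Z}. The weights
$Y_{n,z}:=e^{\beta\omega_{n,z}-\lambda(\beta)}$ are i.i.d., with mean $1$,
variance $\sigma^2$ and finite moments of all positive orders. For
$0\leq s\leq N$ let
\[
 Z_{s,N}(x):=\E_x\Big[\prod_{n=s+1}^NY_{n,S_{n-s}}\Big].
\]
Then $Z_{0,N}=Z_N$ and $Z_{N,N}=1$. Moreover $Z_{s,N}(x)$ has the law of
$Z_{N-s}(0)$, and it is a martingale in $N$ for the filtration
$\cF_N:=\sigma(\omega_{n,z}:n\leq N,\ z\in\Z^d)$.

\begin{lemma}\label{lem:first}
For every finitely supported $f:\Z^d\to\R$,
\begin{equation}\label{eq:first}
 \langle f,Z_{s,N}-1\rangle=\sum_{n=s+1}^N\sum_z(q_{n-s}*f)(z)\,(Y_{n,z}-1)\,Z_{n,N}(z).
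\end{equation}
The summands are centered and orthogonal, and hence
\begin{equation}\label{eq:var}
 \bbE\big[\langle f,Z_{s,N}-1\rangle^2\big]
 =\sigma^2\sum_{n=1}^{N-s}u_{N-s-n}\,\|q_n*f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identity $\prod_ny_n-1=\sum_n(y_n-1)\prod_{i>n}y_i$ and the Markov property
of the walk give \eqref{eq:first}. If $(n,z)\neq(n',z')$ and $n\leq n'$, then
$Y_{n,z}-1$ is centered and independent of the triple
$\big(Z_{n,N}(z),Y_{n',z'},Z_{n',N}(z')\big)$. This gives orthogonality, and
\eqref{eq:var} follows.
\end{proof}

Set $c_N(n,z):=N^{\frac{d-2}4}(q_n*\varphi_N)(z)$ for $1\leq n\leq N$, and
$c_N(n,z):=0$ for $n>N$. By \eqref{eq:first},
\[
 X_N:=N^{\frac{d-2}4}\langle\varphi_N,Z_N-1\rangle
 =\sum_{n=1}^N\sum_zc_N(n,z)\,(Y_{n,z}-1)\,Z_{n,N}(z),
\]
and by \eqref{eq:phi},
\begin{equation}\label{eq:c}
 \max_{n,z}|c_N(n,z)|\leq CN^{-\frac{d+2}4},\qquad \sum_zc_N(n,z)^2\leq\frac CN .
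\end{equation}
We first identify the limiting variance.

\begin{lemma}\label{lem:V}
We have $\sum_{n,z}c_N(n,z)^2\to V(\varphi)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\Phi_N(v):=N^{-d/2}\sum_{x\in\Z^d}\varphi(x/\sqrt N)\,\varphi(x/\sqrt N+v)$.
As $\varphi$ is uniformly continuous with compact support, these Riemann sums
converge uniformly in $v\in\R^d$ to the bounded continuous function
$\Phi(v):=\int\varphi(x)\varphi(x+v)\dd x$. Since $q_n$ is symmetric and
$q_n*q_n=q_{2n}$,
\[
 \sum_{n,z}c_N(n,z)^2=\int_0^1\E\Big[\Phi_N\big(S_{2\lceil tN\rceil}/\sqrt N\big)\Big]\dd t .
\]
By the central limit theorem for $S$ and dominated convergence, this tends to
$\int_0^1\int\Phi(v)g_{2t/d}(v)\dd v\dd t=V(\varphi)$.
\end{proof}

Next we truncate. For $\ell\in\N$ and $a=(n,z)$ put
\[
 \zeta_a:=(Y_{n,z}-1)\,Z_{n,n+\ell}(z),\qquad X_N^\ell:=\sum_ac_N(a)\,\zeta_a .
\]

\begin{proposition}\label{prop:trunc}
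For each $\ell$, the sequence $X_N^\ell$ converges in distribution to a centered
Gaussian variable with variance $\sigma^2u_\ell V(\varphi)$.
\end{proposition}

\begin{proof}
The $\zeta_a$ are centered and orthogonal as in Lemma \ref{lem:first}, so
$\Var X_N^\ell\to\sigma^2u_\ell V(\varphi)$ by Lemma \ref{lem:V}. For $p\geq3$,
the $p$-th cumulant of $X_N^\ell$ is
\[
 \kappa_p=\sum_{a_1,\dots,a_p}c_N(a_1)\cdots c_N(a_p)\,
 \kappa(\zeta_{a_1},\dots,\zeta_{a_p}).
\]
The joint cumulants on the right are bounded by a constant depending on $p$ and
$\ell$. The variable $\zeta_a$ depends only on the $Y_b$ with
$|b-a|_\infty\leq\ell$. If $\{a_1,\dots,a_p\}$ has diameter larger than
$2p\ell$, the $\zeta_{a_i}$ therefore split into two independent groups and
their joint cumulant is zero. Using
$\prod_i|c_N(a_i)|\leq\sum_i|c_N(a_i)|^p$ and \eqref{eq:c}, we get
\[
 |\kappa_p|\leq C_{p,\ell}\sum_a|c_N(a)|^p
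 \leq C_{p,\ell}\,\max_a|c_N(a)|^{p-2}\sum_ac_N(a)^2\longrightarrow0 .
\]
The method of moments concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
By the martingale property,
$\bbE[(Z_{n,N}(z)-Z_{n,n+\ell}(z))^2]=|u_{N-n}-u_\ell|$. This is at most
$u-u_\ell$ except for at most $\ell$ values of $n$. Orthogonality, which holds
for the same reason as before, and \eqref{eq:c} give
\[
 \bbE\big[(X_N-X_N^\ell)^2\big]=\sigma^2\sum_{n=1}^N\sum_zc_N(n,z)^2\,|u_{N-n}-u_\ell|
 \leq C\Big(u-u_\ell+\frac\ell N\Big).
\]
Let $N\to\infty$ and then $\ell\to\infty$, and use Proposition \ref{prop:trunc}
and $u_\ell\to u$.
\end{proof}

\section{Edwards-Wilkinson fluctuations for the logarithm}\label{sec:log}

We now prove Theorem \ref{thm:log}. It is an immediate consequence of Theorem
\ref{thm:Z} and the next two statements.

\begin{proposition}[Negative moments]\label{prop:neg}
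If \eqref{eq:conc} holds, then $K:=\sup_{n\geq0}\bbE[Z_n(0)^{-2}]<\infty$.
\end{proposition}

\begin{theorem}\label{thm:comp}
If $K<\infty$, then for every $\varphi\in C_c(\R^d)$,
\[
 N^{\frac{d-2}4}\,\bbE\Big|\big\langle\varphi_N,\log Z_N-\bbE[\log Z_N]\big\rangle
 -\langle\varphi_N,Z_N-1\rangle\Big|\leq CN^{-\frac1{12d}} .
\]
\end{theorem}

Proposition \ref{prop:neg} is proved at the end of the section. Until then we
assume $K<\infty$. In particular $\log Z_n(x)\in L^2(\bbP)$, because
$|\log t|\leq t+1/t$.

We use two inequalities for functions of finitely many independent real random
variables \cite[Theorems 2.15 and 3.1]{BLM13}.
\begin{itemize}
\item \emph{Harris.} If $U\geq0$ is non-decreasing and $W\geq0$ is
non-increasing in every variable, then $\bbE[UW]\leq\bbE[U]\,\bbE[W]$.
\item \emph{Efron-Stein.} If $F\in L^2$ and $F^a$ is obtained from $F$ by
replacing the variable with index $a$ by an independent copy, then
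$\Var F\leq\sum_a\bbE[(F^a-F)_+^2]$.
\end{itemize}
Call a polynomial in the weights $Y$ \emph{positive} if its coefficients are
non-negative. All partition functions are positive polynomials. By
Cauchy-Schwarz and $K\geq1$, both $1/Z_m(x)$ and $1/(Z_m(x)Z_m(y))$ have mean at
most $K$. Harris' inequality thus gives our key estimate: for every positive
polynomial $U$ and all $m,x,y$,
\begin{equation}\label{eq:harris}
 \bbE\Big[\frac U{Z_m(x)}\Big]\leq K\,\bbE[U],\qquad
 \bbE\Big[\frac U{Z_m(x)Z_m(y)}\Big]\leq K\,\bbE[U].
\end{equation}

Let us set up the decomposition. Fix $1\leq m\leq N$ and a finitely supported
$f:\Z^d\to[0,\infty)$. The constants below do not depend on $m$, $N$ or $f$.
Define
\[
 Z_n(x,z):=\E_x\Big[\prod_{i=1}^nY_{i,S_i}\,\ind_{\{S_n=z\}}\Big],\qquad
 \mu_x(z):=\frac{Z_m(x,z)}{Z_m(x)},\qquad \psi:=\sum_xf(x)\,\mu_x .
\]
Each $\mu_x$ is a probability measure, and it is $\cF_m$-measurable. By the
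Markov property,
\[
 R(x):=\frac{Z_N(x)}{Z_m(x)}-1=\langle\mu_x,Z_{m,N}-1\rangle .
\]
With $h(r):=r-\log(1+r)\geq0$, we obtain the exact identity
\begin{equation}\label{eq:dec}
 \langle f,\log Z_N\rangle=\langle f,\log Z_m\rangle-\langle f,h(R)\rangle
 +\langle\psi,Z_{m,N}-1\rangle .
\end{equation}
The first step is to bound the fluctuations produced before time $m$.

\begin{proposition}\label{prop:early}
We have $\Var\langle f,\log Z_m\rangle\leq Cm\|f\|_2^2$.
\end{proposition}

The second step is to bound the error of linearisation.

\begin{proposition}\label{prop:taylor}
For every $x$, we have $\bbE[h(R(x))]\leq Cm^{-\frac38(d-2)}$.
\end{proposition}

The last step is to replace the random test function $\psi$ by $q_m*f$.

\begin{proposition}\label{prop:test}
For every integer $k\geq1$,
\[
 \bbE\big[\langle\psi-q_m*f,\,Z_{m,N}-1\rangle^2\big]
 \leq Ck\|f\|_2^2+Cmk^{-d/2}\|f\|_1^2 .
\]
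\end{proposition}

The proofs use two more second moment bounds. Both are standard; the argument
for the first is a variant of one in \cite{LZ22}.

\begin{lemma}\label{lem:second}
\textup{(a)} We have $u-u_m\leq Cm^{1-d/2}$.

\textup{(b)} For $n\geq1$, the function $f_n(z):=\sum_xf(x)Z_n(x,z)$ satisfies
$\bbE\|f_n\|_2^2\leq C\|f\|_2^2$.
\end{lemma}

\begin{proof}
(a) On the event $\{\cL_m<\cL_\infty=j\}$, the first $j$ excursions of
$(S_{2n})_{n\geq0}$ from $0$ are finite, and one of them is longer than $m/j$.
By the strong Markov property and \eqref{eq:return}, this has probability at
most
\[
 j\,\pi_d^{j-1}\sum_{n>m/j}q_{2n}(0)\leq Cj^{d/2}\,\pi_d^{j-1}\,m^{1-d/2}.
\]
Multiply by $e^{\lambda_2j}$ and sum over $j\geq1$. The series converges because
$\pi_de^{\lambda_2}<1$, and by \eqref{eq:u} it bounds $u-u_m$.

(b) Expand the square and use $2f(x)f(y)\leq f(x)^2+f(y)^2$, and then
translation invariance:
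\[
 \bbE\|f_n\|_2^2\leq\sum_xf(x)^2\sum_{y,z}\bbE\big[Z_n(x,z)Z_n(y,z)\big]
 =\|f\|_2^2\;\bbE\Big[\Big(\sum_yZ_n(y,0)\Big)^2\Big].
\]
Reversing the walk shows that $\sum_yZ_n(y,0)$ is $Y_{n,0}$ times an independent
copy of $Z_{n-1}(0)$. Its second moment is therefore at most $(1+\sigma^2)u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:early}]
Let $F=\langle f,\log Z_m\rangle$ and $a=(n,z)$ with $1\leq n\leq m$. The
partition function $Z_m(x)$ is an affine function of $Y_a$. Its slope $B_a(x)$
is a positive polynomial in the other weights, and
$Y_aB_a(x)=Z_n(x,z)Z_{n,m}(z)$. Replace $Y_a$ by an independent copy $Y_a'$. By
concavity of the logarithm,
\[
 F^a-F\leq(Y_a'-Y_a)\sum_xf(x)\frac{B_a(x)}{Z_m(x)}
 \leq Y_a'\sum_xf(x)\frac{B_a(x)}{Z_m(x)} .
\]
Square the right-hand side, integrate out $Y_a'$ and apply \eqref{eq:harris} to
each term. Since $Y_a$ is independent of $B_a$, and $f_n(z)$ is independent of
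$Z_{n,m}(z)$,
\[
 \bbE\big[(F^a-F)_+^2\big]\leq K\,\bbE[Y_a^2]\;\bbE\big[\langle f,B_a\rangle^2\big]
 =K\,\bbE\big[f_n(z)^2Z_{n,m}(z)^2\big]\leq Ku\,\bbE\big[f_n(z)^2\big].
\]
Sum over $z$ and $n\leq m$, and use the Efron-Stein inequality and Lemma
\ref{lem:second}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:taylor}]
Consider
\[
 U:=\bbE\big[(Z_N(x)-Z_m(x))^2\,\big|\,\cF_m\big]
 =\sum_{z,w}Z_m(x,z)Z_m(x,w)\Cov\big(Z_{m,N}(z),Z_{m,N}(w)\big).
\]
The covariances are non-negative by Lemma \ref{lem:first}, so $U$ is a positive
polynomial. By \eqref{eq:harris} and Lemma \ref{lem:second}(a),
\[
 \bbE\big[R(x)^2\big]=\bbE\big[U/Z_m(x)^2\big]\leq K(u_N-u_m)\leq Cm^{1-d/2}.
\]
Next, $h(r)\leq C|r|^{3/2}(1+r)^{-1/4}$ for all $r>-1$. Indeed,
$h(r)(1+r)^{1/4}|r|^{-3/2}$ is continuous away from $0$ and tends to zero as
$r\to-1$, $r\to0$ and $r\to\infty$. H\"older's inequality now gives
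\[
 \bbE[h(R(x))]\leq C\,\bbE\big[R(x)^2\big]^{3/4}\,\bbE\big[Z_m(x)/Z_N(x)\big]^{1/4},
\]
and $\bbE[Z_m(x)/Z_N(x)]\leq\sqrt{uK}$ by Cauchy-Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
The function $\chi:=\psi-q_m*f$ is finitely supported and independent of
$Z_{m,N}$. Applying \eqref{eq:var} conditionally on $\cF_m$,
\begin{equation}\label{eq:chi}
 \bbE\big[\langle\chi,Z_{m,N}-1\rangle^2\big]
 \leq\sigma^2u\sum_{n\geq1}\bbE\|q_n*\chi\|_2^2 .
\end{equation}

\emph{Terms with $n\leq k$.} By \eqref{eq:harris} and Lemma \ref{lem:second}(b),
\[
 \bbE\|\psi\|_2^2=\sum_{x,y,z}f(x)f(y)\,
 \bbE\Big[\frac{Z_m(x,z)Z_m(y,z)}{Z_m(x)Z_m(y)}\Big]
 \leq K\,\bbE\|f_m\|_2^2\leq C\|f\|_2^2 .
\]
As $\|q_n*\chi\|_2\leq\|\psi\|_2+\|f\|_2$, these terms contribute at most
$Ck\|f\|_2^2$ to \eqref{eq:chi}.

\emph{Terms with $n>k$.} Both $\mu_x$ and $q_m(\cdot-x)$ have total mass one, so
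\[
 q_n*\chi=\sum_{x,z,w}f(x)\,\mu_x(z)\,q_m(w-x)\,\big(q_n(\cdot-z)-q_n(\cdot-w)\big).
\]
The weights $f(x)\mu_x(z)q_m(w-x)$ are non-negative and add up to $\|f\|_1$.
Also
\[
 \|q_n(\cdot-z)-q_n(\cdot-w)\|_2^2=2\big(q_{2n}(0)-q_{2n}(z-w)\big)\geq0,
\]
and $\bbE[\mu_x(z)]\leq Kq_m(z-x)$ by \eqref{eq:harris}. By convexity of
$\|\cdot\|_2^2$, therefore,
\begin{align*}
 \bbE\|q_n*\chi\|_2^2
 &\leq2K\|f\|_1\sum_{x,z,w}f(x)\,q_m(z-x)\,q_m(w-x)\big(q_{2n}(0)-q_{2n}(z-w)\big)\\
 &=2K\|f\|_1^2\,\big(q_{2n}(0)-q_{2(n+m)}(0)\big).
\end{align*}
The sum over $n>k$ telescopes to $2K\|f\|_1^2\sum_{n=k+1}^{k+m}q_{2n}(0)$, which
is at most $Cmk^{-d/2}\|f\|_1^2$ by \eqref{eq:return}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By splitting $\varphi$ into its positive and negative parts, we may assume
$\varphi\geq0$. Take
\[
 f=\varphi_N,\qquad m=\lceil N^{3/4}\rceil,\qquad k=\lceil N^{1-\frac1{4d}}\rceil .
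\]
Let $T:=\langle f,Z_N-1\rangle-\langle q_m*f,Z_{m,N}-1\rangle$. Comparing
\eqref{eq:first} for $s=0$ and $s=m$, we see that $T$ is the part $n\leq m$ of
the expansion of $\langle f,Z_N-1\rangle$. Hence
$\bbE[T^2]\leq\sigma^2u\,m\|f\|_2^2$. The last term of \eqref{eq:dec} is
centered, so
\begin{align*}
 \big\langle f,\log Z_N-\bbE[\log Z_N]\big\rangle-\langle f,Z_N-1\rangle
 ={}&\big\langle f,\log Z_m-\bbE[\log Z_m]\big\rangle-T\\
 &-\big\langle f,h(R)-\bbE[h(R)]\big\rangle\\
 &+\langle\psi-q_m*f,Z_{m,N}-1\rangle .
\end{align*}
Multiply by $N^{\frac{d-2}4}$. By \eqref{eq:phi} and Propositions
\ref{prop:early}, \ref{prop:taylor} and \ref{prop:test}, the three lines on the
right then have $L^1(\bbP)$ norms bounded, respectively, by
\begin{gather*}
 C(m/N)^{1/2}\leq CN^{-\frac18},\qquad
 CN^{\frac{d-2}4}m^{-\frac38(d-2)}\leq CN^{-\frac{d-2}{32}},\\
 C\Big(\frac kN+\frac mN\Big(\frac Nk\Big)^{d/2}\Big)^{1/2}
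 \leq C\big(N^{-\frac1{4d}}+N^{-\frac18}\big)^{1/2}.
\end{gather*}
For $d\geq3$, each of these is at most $CN^{-\frac1{12d}}$.
\end{proof}

It remains to derive the bound on negative moments from concentration.

\begin{proof}[Proof of Proposition \ref{prop:neg}]
Fix $n\geq1$ and write $Z=Z_n(0)$. Then $H:=\log Z$ is a smooth convex function
of finitely many of the $\omega_a$. With $S'$ an independent copy of $S$,
\[
 Z^2|\nabla H|^2=\beta^2\,\E^{\otimes2}\Big[\Big(\sum_{i=1}^n\ind_{\{S_i=S_i'\}}\Big)
 \prod_{j=1}^nY_{j,S_j}Y_{j,S'_j}\Big].
\]
The mean of this variable is $\beta^2\E[\cL_ne^{\lambda_2\cL_n}]$, which is
bounded in $n$ since $\pi_de^{\lambda_2}<1$. The Paley-Zygmund inequality gives
$\bbP(Z\geq\frac12)\geq\frac1{4u}$, and Markov's inequality gives
$\bbP(Z\geq\frac12,\,|\nabla H|>M)\leq C/M^2$. So there is an $M>0$, independent
of $n$, such that
\[
 A:=\big\{Z\geq\tfrac12,\ |\nabla H|\leq M\big\}\qquad\text{satisfies}\qquad
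 \bbP(A)\geq\frac1{8u}.
\]
Define
\[
 G(\omega):=\sup_{\omega'\in A}\big\{H(\omega')+\nabla H(\omega')\cdot(\omega-\omega')\big\}.
\]
By convexity $G\leq H$. The function $G$ is convex and $M$-Lipschitz, and
$G\geq-\log2$ on $A$. Choose $t_0$ with $C_1e^{-t_0^\gamma/C_2}<\frac1{8u}$. By
\eqref{eq:conc} applied to $G/M$, the set $A$ meets
$\{|G-\operatorname{med}G|<Mt_0\}$, so $\operatorname{med}G\geq-\log2-Mt_0$. A
second application of \eqref{eq:conc} gives, for all $t\geq0$,
\[
 \bbP\big(H\leq-\log2-M(t_0+t)\big)\leq\bbP\big(G\leq\operatorname{med}G-Mt\big)
 \leq C_1e^{-t^\gamma/C_2}.
\]
Since $\gamma>1$, it follows that $\bbE[Z^{-2}]=\bbE[e^{-2H}]$ is bounded
uniformly in $n$.
\end{proof}

\end{document}
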